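# A short proof of the Wang–Yang rigidity theorem for harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Yang proved that every harmonic map from a compact uniformly RC-positive Kähler manifold to a manifold of nonpositive complex sectional curvature is constant. We give a short, self-contained proof of this theorem and of its pluriharmonic and astheno-Kähler versions. The earlier proofs rest on Chern–Lu type formulas for pluriharmonic maps. We replace these formulas by differentiating the harmonic map equation along a one-parameter family of straight lines. The same argument applies to Lipschitz maps into singular spaces. An example shows that the astheno-Kähler hypothesis cannot be dropped.

## 1. Statement and background

Throughout, $M$ is a compact connected complex manifold of dimension $m$, and $N$ is a Riemannian manifold, not necessarily complete.

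**The target.** Extend the metric $\langle\,,\rangle$, the Levi-Civita connection $\nabla$ and the curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ of $N$ complex multilinearly. Put
$$|Z|^2=\langle Z,\bar Z\rangle,\qquad K(Z,W)=\langle R(Z,W)\bar W,\bar Z\rangle .$$
Then $N$ has *nonpositive sectional curvature* if $K\le0$ on real vectors. It has *nonpositive complex sectional curvature* if $K\le0$ on all complex vectors.

**The domain.** A Hermitian metric $k$ on $M$ has Chern curvature
$$R^k_{a\bar bc\bar d}=-\partial_a\partial_{\bar b}k_{c\bar d}+\sum_{e,j}k^{e\bar j}\,\partial_ak_{c\bar j}\,\partial_{\bar b}k_{e\bar d}. \tag{1}$$
It is *RC-positive* if for every $p\in M$ and every nonzero $v\in T_p^{1,0}M$ there is $u\in T^{1,0}_pM$ with $R^k(u,\bar u,v,\bar v)>0$. It is *uniformly RC-positive* if $u$ can be chosen to depend only on $p$.

A Hermitian metric $h$, with fundamental form $\omega=i\sum h_{a\bar b}\,dz^a\wedge d\bar z^b$, is *astheno-Kähler* if $m=1$ or $\partial\bar\partial\omega^{m-2}=0$. Every Kähler metric is astheno-Kähler.

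**The map.** For a smooth map $f:M\to N$, write in holomorphic coordinates
$$f_a=df(\partial_a),\qquad f_{\bar b}=df(\partial_{\bar b}),\qquad f_{a\bar b}=\nabla_af_{\bar b},$$
where $\nabla$ is pulled back to $f^*TN$. The $f_{a\bar b}$ are the components of a tensor. The map is *pluriharmonic* if all $f_{a\bar b}$ vanish, and *Hermitian harmonic* for $h$ if $\sum h^{a\bar b}f_{a\bar b}=0$. When $h$ is Kähler, its mixed Christoffel symbols vanish, so Hermitian harmonic means harmonic.

**Theorem 1.** *Suppose that $M$ carries an RC-positive Hermitian metric $k$. A smooth map $f:M\to N$ is constant in each of the following cases.*

*(a) $f$ is pluriharmonic, and $N$ has nonpositive sectional curvature.*

*(b) $f$ is Hermitian harmonic for some astheno-Kähler metric $h$, and $N$ has nonpositive complex sectional curvature.*

The main theorem of Wang and Yang [WY, Theorem 1.3] is the case of (b) in which $h=k$ is Kähler and uniformly RC-positive. Their Theorems 1.6 and 1.8 are contained in (a) and (b) respectively. Their Corollary 1.4, on positive holomorphic sectional curvature, follows by taking $u=v$.

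### Previous proofs

I know of three earlier routes. The first two use the argument of Siu, Sampson and Jost–Yau [Si, Sa, JY] to reduce to pluriharmonic maps.

1. Wang and Yang apply the Bochner technique to $\partial f$ as a section of $T^{*1,0}M\otimes f^*TN$. The resulting target curvature term has no evident sign. They therefore prove a curvature constraint for pluriharmonic maps [WY, Lemma 2.4]. Combining it with the Bianchi identity gives a Chern–Lu identity [WY, Proposition 3.2], to which they apply the maximum principle.

2. Yang [Y1, Theorems 1.10 and 1.13, and the remark after the latter] obtained the strongest earlier result known to me. It is Theorem 1 under a weaker hypothesis on $M$, recalled in §3.1. He derives it from a complex Hessian inequality for an energy density on the projectivized tangent bundle [Y1, Theorem 1.8]. The target term in that inequality is a complex sectional curvature, so (a) needs a further argument for its sign.

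3. In the uniformly RC-positive Kähler case, one can pass through the rational connectedness of $M$ [WY, Remark 1.5]. This property was proved in [Y2] using Kodaira's embedding theorem and the theorems of Boucksom–Demailly–Păun–Peternell and Graber–Harris–Starr.

### What is new

The statement of Theorem 1 is thus known. The main contribution is the proof of (a), which is the step where RC-positivity is used. We restrict $f$ to a family of complex lines depending on one *real* parameter. The derivative in that parameter is a real Jacobi field along a harmonic disc, so the curvature term has the right sign immediately.

This removes the curvature constraint, the Bianchi rearrangement, the Chern–Lu identity and the Hessian estimate on the projective bundle. The corollary on holomorphic sectional curvature also no longer needs [Y2, Theorem 5.1], which [WY] uses to verify uniform RC-positivity.

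The ingredients have a history. Maximizing the stretch of $df$ over unit vectors appears in the work of Ni [Ni] and Yang [Y1]. The Jacobi field inequality (5) is classical; compare [H, SY]. The reduction of (b) to (a) is the Siu–Sampson–Jost–Yau argument. I claim no new idea there, and write it out as a direct calculation without quoting a Bochner formula.

Section 2 is the entire proof. Section 3 is not needed for it. There we recover Yang's stronger statement, extend it to singular targets, and answer [WY, Question 1.9]. I am not aware of the last two results in the literature.

## 2. Proof of Theorem 1

We use the two standard commutation rules for a smooth map $F$ into $N$ and coordinate directions $\alpha,\beta$, real or complex:
$$\nabla_\alpha F_\beta=\nabla_\beta F_\alpha,\qquad \nabla_\alpha\nabla_\beta-\nabla_\beta\nabla_\alpha=R(F_\alpha,F_\beta). \tag{2}$$
On a disc with coordinate $\zeta=s+it$, write $\Delta=\partial_s^2+\partial_t^2=4\partial_\zeta\partial_{\bar\zeta}$.

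### Proof of (a)

Let $L\ge0$ be the maximum of $|df(v+\bar v)|^2$ over all $v\in T^{1,0}M$ with $|v|_k=1$. Let it be attained at $v\in T_p^{1,0}M$, and choose $u$ with $R^k(u,\bar u,v,\bar v)>0$. We show that $L=0$.

Take holomorphic coordinates centred at $p$ with $k_{c\bar d}(0)=\delta_{cd}$. For $w\in\mathbb C^m$, regard $V(\zeta)=v+\zeta w$ as a tangent vector at the point $\zeta u$. Differentiating $|V|_k^2=\sum k_{c\bar d}(\zeta u)V^c\overline{V^d}$ and using (1) gives
$$\tfrac14\Delta|V|_k^2(0)=|w+\gamma|^2-R^k(u,\bar u,v,\bar v),\qquad\text{where }\gamma^d=\sum_{a,c}\partial_ak_{c\bar d}(0)\,u^av^c. \tag{3}$$
Choose $w=-\gamma$. For small $\zeta\in\mathbb C$ and $x\in\mathbb R$, set
$$F(\zeta,x)=f\bigl(\zeta u+xV(\zeta)\bigr).$$
For fixed $x$, the argument of $f$ is a complex affine function of $\zeta$. Since $f$ is pluriharmonic,
$$\nabla_sF_s+\nabla_tF_t=4\nabla_\zeta F_{\bar\zeta}=0\qquad\text{for all small }\zeta,x. \tag{4}$$

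By (2), for $r=s$ and $r=t$,
$$\nabla_r\nabla_rF_x=\nabla_r\nabla_xF_r=\nabla_x\nabla_rF_r-R(F_x,F_r)F_r .$$
Summing over $r$ and using (4), we obtain
$$\tfrac12\Delta|F_x|^2=\sum_{r=s,t}\Bigl(|\nabla_rF_x|^2-K(F_x,F_r)\Bigr)\ge0. \tag{5}$$

At $x=0$ we have $F_x=df(V+\bar V)$. By the definition of $L$, the function $|F_x(\zeta,0)|^2-L|V(\zeta)|_k^2$ is nonpositive and vanishes at $\zeta=0$. Hence, by (3) and (5),
$$0\ \ge\ \Delta\bigl(|F_x|^2-L|V|_k^2\bigr)(0)\ \ge\ 4L\,R^k(u,\bar u,v,\bar v).$$
So $L=0$, and $f$ is constant. ∎

### Proof of (b)

By (a), it suffices to show that $f$ is pluriharmonic. For $m=1$ this is the hypothesis, so let $m\ge2$. Define a global $(1,1)$-form $\eta$ and a function $S$ by
$$\eta=i\sum\eta_{a\bar b}\,dz^a\wedge d\bar z^b,\qquad \eta_{a\bar b}=\langle f_a,f_{\bar b}\rangle,\qquad i\partial\bar\partial\eta\wedge\frac{\omega^{m-2}}{(m-2)!}=S\,\frac{\omega^m}{m!}.$$
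Since $\partial\bar\partial\omega^{m-2}=0$, Stokes' theorem gives $\int_MS\,\omega^m=0$.

Fix a point, and choose holomorphic coordinates with $h_{a\bar b}=\delta_{ab}$ at that point. We have
$$i\partial\bar\partial\eta=\sum\partial_a\partial_{\bar c}\eta_{b\bar d}\;(i\,dz^a\wedge d\bar z^c)\wedge(i\,dz^b\wedge d\bar z^d).$$
After wedging with $\omega^{m-2}$, the surviving terms have $a\neq b$ and either $(c,d)=(a,b)$, with sign $+$, or $(c,d)=(b,a)$, with sign $-$. Thus, at the chosen point,
$$
\begin{aligned}
S&=\sum_{a,b}\partial_a\Bigl(\partial_{\bar a}\langle f_b,f_{\bar b}\rangle-\partial_{\bar b}\langle f_b,f_{\bar a}\rangle\Bigr)\\
&=\sum_{a,b}\Bigl(\partial_a\langle\nabla_bf_{\bar a},f_{\bar b}\rangle-\partial_b\langle\nabla_af_{\bar a},f_{\bar b}\rangle\Bigr)\\
&=\sum_{a,b}|f_{a\bar b}|^2-\Bigl|\sum_af_{a\bar a}\Bigr|^2-\sum_{a,b}K(f_a,f_b).
\end{aligned}
$$
For the second line, expand the inner derivatives and use the first rule in (2). The terms containing $\nabla_{\bar a}f_{\bar b}=\nabla_{\bar b}f_{\bar a}$ cancel. Then interchange $a$ and $b$ in the negative term. For the third line, expand again and use $\overline{f_{a\bar b}}=f_{b\bar a}$, the second rule in (2), and $\langle R(f_a,f_b)f_{\bar a},f_{\bar b}\rangle=-K(f_a,f_b)$.

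By hypothesis, $\sum_af_{a\bar a}=0$ and $K\le0$. Therefore $S\ge\sum|f_{a\bar b}|^2$ at every point, in coordinates normalized at that point. Since $S$ has integral zero, $f$ is pluriharmonic. ∎

## 3. Complements

### 3.1. Yang's hypothesis

In [Y1], the existence of $k$ is replaced by RC-positivity of the tautological line bundle $\mathcal O(-1)$ over the bundle of lines in $T^{1,0}M$. Explicitly, this is the following condition.

> **(Y)** There is a smooth positive function $H$ on $T^{1,0}M$ minus the zero section, with $H(\lambda v)=|\lambda|^2H(v)$ for $\lambda\in\mathbb C^*$, such that $i\partial\bar\partial\log H$ has a negative eigenvalue at every point.

Our proof works under (Y) as well. Given $v\ne0$, condition (Y) provides a holomorphic disc $V(\zeta)$ in $T^{1,0}M$ with $V(0)=v$ and $\Delta\log H(V)(0)<0$. Multiplying $V$ by $e^{c\zeta}$ preserves both properties, and a suitable $c\in\mathbb C$ makes $0$ a critical point of $H(V)$. Then
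$$V(0)=v,\qquad \Delta H(V)(0)<0. \tag{6}$$

In the proof of (a), replace $|\cdot|_k^2$ by $H$ and (3) by (6). Write $V(\zeta)=(z(\zeta),\xi(\zeta))$ in a chart and put $F(\zeta,x)=f(z(\zeta)+x\xi(\zeta))$. Equation (4) still holds, because the argument of $f$ is holomorphic in $\zeta$. The rest is unchanged, so both parts of Theorem 1 hold under (Y).

### 3.2. Singular targets

Inequality (5) is the infinitesimal form of the subharmonicity of the squared distance between two harmonic discs. The argument therefore does not need a smooth map or a smooth target.

**Theorem 2.** *Suppose that $M$ carries an RC-positive Hermitian metric or satisfies (Y). Let $(X,d)$ be a metric space, and let $f:M\to X$ be a Lipschitz map such that $(p,q)\mapsto d(f(p),f(q))^2$ is plurisubharmonic near the diagonal of $M\times M$. Then $f$ is constant.*

The plurisubharmonicity hypothesis holds, for example, if $X$ is complete and locally CAT(0) and $f$ is harmonic on every holomorphic disc. Indeed, the squared distance between two harmonic maps into a complete CAT(0) space is subharmonic [KS, §2.4].

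*Proof.* In the first case put $H=|\cdot|_k^2$. In either case, every nonzero $v$ lies on a disc satisfying (6), by (3) or by §3.1.

In a chart, define for small $x>0$
$$Q_x(z,\xi)=\frac{d\bigl(f(z),f(z+x\xi)\bigr)^2}{x^2},\qquad Q(z,\xi)=\limsup_{(z',\xi',x)\to(z,\xi,0^+)}Q_x(z',\xi').$$
A change of chart $\psi$ sends $z'+x\xi'$ to $\psi(z')+x\xi''$, where $\xi''\to d\psi_z(\xi)$. Hence $Q$ is a well-defined function on $T^{1,0}M$. It is finite because $f$ is Lipschitz. It is upper semicontinuous, and $Q(\lambda v)=\lambda^2Q(v)$ for $\lambda>0$.

Locally, the $Q_x$ with $x$ small are plurisubharmonic and uniformly bounded. The function $Q$ is the decreasing limit, as $\varepsilon\downarrow0$, of the upper semicontinuous regularizations of $\sup_{0<x<\varepsilon}Q_x$. So $Q$ is plurisubharmonic.

Let $L$ be the maximum of $Q$ on the compact set $\{H=1\}$, attained at $v$, and take $V$ as in (6). For small $\rho>0$, the mean $\mu$ of $H(V)$ over the circle $|\zeta|=\rho$ is less than $1$. Since $Q(V)\le LH(V)$, the sub-mean-value inequality gives $L\le L\mu$. Hence $L=0$ and $Q\equiv0$.

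Along any coordinate segment $c(\tau)$, the Lipschitz function $d(f(c(0)),f(c(\tau)))$ now has right derivative zero everywhere. It therefore vanishes, and $f$ is constant. ∎

### 3.3. The astheno-Kähler hypothesis cannot be dropped

Wang and Yang ask whether a compact uniformly RC-positive Hermitian manifold can have a nonconstant Hermitian harmonic map, or a nonconstant harmonic map, to a nonpositively curved manifold [WY, Question 1.9]. The answer to both questions is yes. The example is a classical manifold, the twistor space of a flat four-torus [AHS].

**Proposition 3.** *There are a compact uniformly RC-positive Hermitian threefold $(M,h)$ and a surjective map from $M$ to the flat torus $T=\mathbb R^4/\mathbb Z^4$ that is both harmonic and Hermitian harmonic.*

*Proof.* Give $E=\mathcal O(1)\oplus\mathcal O(1)\to\mathbb P^1$ its Fubini–Study metric. For $y=(a,b)\in\mathbb C^2=\mathbb R^4$, consider the holomorphic section
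$$\sigma_y=(a\zeta_0+\bar b\zeta_1,\ b\zeta_0-\bar a\zeta_1),$$
where $[\zeta_0:\zeta_1]$ are homogeneous coordinates. It depends real-linearly on $y$, and $|\sigma_y|^2=|a|^2+|b|^2$ at every point. Thus $(\zeta,y)\mapsto\sigma_y(\zeta)$ identifies $\mathbb P^1\times\mathbb R^4$ with $E$, isometrically on each fibre.

A translation in $y$ adds a holomorphic section, so it is biholomorphic. The complex structure of $E$ therefore descends to $M=\mathbb P^1\times T$.

Let $h$ be the product of the round and flat metrics. The slices $\mathbb P^1\times\{y\}$ and $\{\zeta\}\times T$ are mutually orthogonal complex submanifolds, and $h$ is Hermitian on each. So $h$ is Hermitian.

Along $C=\mathbb P^1\times\{y\}$, the bundle $T^{1,0}M$ is the orthogonal holomorphic direct sum
$$T^{1,0}C\oplus E=\mathcal O(2)\oplus\mathcal O(1)\oplus\mathcal O(1),$$
with Fubini–Study metrics on the summands. Chern curvature commutes with restriction of a bundle to $C$. Hence $R^h(u,\bar u,v,\bar v)>0$ for $u\ne0$ tangent to $C$ and all $v\ne0$. So $h$ is uniformly RC-positive.

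The projection $f:M\to T$ is totally geodesic, hence harmonic. Its restriction to each sphere slice is constant, and its restriction to each torus slice is real affine. Both restrictions are pluriharmonic. Taking the trace of $f_{a\bar b}$ in a unitary frame tangent to the slices shows that $f$ is Hermitian harmonic. ∎

## References

Statement numbers in [WY], [Y1] and [Y2] refer to the arXiv versions.

[AHS] M. F. Atiyah, N. J. Hitchin and I. M. Singer, *Self-duality in four-dimensional Riemannian geometry*, Proc. Roy. Soc. London Ser. A 362 (1978), 425–461.

[H] P. Hartman, *On homotopic harmonic maps*, Canad. J. Math. 19 (1967), 673–687.

[JY] J. Jost and S.-T. Yau, *A nonlinear elliptic system for maps from Hermitian to Riemannian manifolds and rigidity theorems in Hermitian geometry*, Acta Math. 170 (1993), 221–254.

[KS] N. Korevaar and R. Schoen, *Sobolev spaces and harmonic maps for metric space targets*, Comm. Anal. Geom. 1 (1993), 561–659.

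[Ni] L. Ni, *Liouville theorems and a Schwarz Lemma for holomorphic mappings between Kähler manifolds*, arXiv:1807.02674.

[Sa] J. H. Sampson, *Applications of harmonic maps to Kähler geometry*, Contemp. Math. 49 (1986), 125–134.

[Si] Y.-T. Siu, *The complex-analyticity of harmonic maps and the strong rigidity of compact Kähler manifolds*, Ann. of Math. 112 (1980), 73–111.

[SY] R. Schoen and S.-T. Yau, *Compact group actions and the topology of manifolds with non-positive curvature*, Topology 18 (1979), 361–380.

[WY] J. Wang and X. Yang, *RC-positivity and rigidity of harmonic maps into Riemannian manifolds*, arXiv:1809.04449.

[Y1] X. Yang, *RC-positivity and the generalized energy density I: Rigidity*, J. Differential Geom. 128 (2024), 1315–1347; arXiv:1810.03276.

[Y2] X. Yang, *RC-positive metrics on rationally connected manifolds*, arXiv:1807.03510.
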